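\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cds}{\mathbf{cds}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\WR}{\mathrm{WReach}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\nab}{\mathbin{\nabla}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}

\title{Kernels for Connected Dominating Set on graphs with\\ Excluded Flowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

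\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a linear kernel for {\sc Connected Dominating Set} on every graph class of bounded expansion that excludes a \emph{path flower} as a subgraph. A path flower consists of $t$ disjoint paths on $s$ vertices and $s$ further vertices, the $i$-th of which is adjacent to the $i$-th vertex of every path. Under the same exclusion, nowhere dense classes have kernels with $\cO(k^{1+\varepsilon})$ vertices.

The most general linear kernel known for this problem was that of Fomin, Lokshtanov, Saurabh and Thilikos for graphs excluding a topological minor. It is non-constructive, and they asked for an explicit one. Our kernel is explicit and is an induced subgraph of the input. It applies to their classes and to many others, such as $1$-planar graphs and ball graphs of bounded ply in any fixed dimension. We also prove three exact characterizations, the last two under the assumption $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
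\begin{itemize}
\item In a subgraph-closed class of bounded expansion, graphs with a dominating boundary have equivalent induced subgraphs of linear size if and only if a path flower is excluded.
\item For a class closed under attaching pendant vertices, either its shallow minors of every depth exclude a path flower and admit almost linear kernels, or at some depth there is no polynomial kernel.
\item Among the classes defined by finitely many forbidden connected subgraphs of minimum degree at least two, we determine those that admit a polynomial kernel.
\end{itemize}
\end{abstract}

\section{Introduction}

\emph{Kernelization} is the study of preprocessing with guarantees. A kernel for a parameterized problem is a polynomial time algorithm that shrinks an instance with parameter $k$ to an equivalent instance whose size is bounded in terms of $k$. For graph problems, we call a kernel \emph{linear} if it leaves $\cO(k)$ vertices.

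Many techniques of the area were developed for {\sc Dominating Set} (DS), which asks for at most $k$ vertices whose closed neighborhoods cover a given graph. In {\sc Connected Dominating Set} (CDS) these vertices must also induce a connected subgraph. On planar graphs, linear kernels were found by Alber et al.~\cite{AFN} for DS and by Lokshtanov et al.~\cite{LMS} for CDS. Both results were extended to graphs of bounded genus~\cite{Meta}, then to apex-minor-free graphs~\cite{Bidim}, and then by Fomin, Lokshtanov, Saurabh and Thilikos~\cite{FLST} to graphs excluding a topological minor. The last of these proofs rests on the structure theorem of Grohe and Marx. Its algorithm needs a hardwired list of representatives, which the proof does not construct.

Beyond this point the two problems behave differently. Drange et al.~\cite{Drange} gave a linear kernel for DS on all classes of bounded expansion and an almost linear one on all nowhere dense classes. They also found a class of bounded expansion on which CDS has no polynomial kernel unless \collapse. The same lower bound holds for $2$-degenerate graphs~\cite{CPPW} and for graphs of girth six, while girth seven allows a cubic kernel~\cite{MPRS}. Later work on CDS turned to \emph{lossy} kernels, which preserve the optimum only approximately; see Eiben et al.~\cite{Eiben} and, very recently, Chatterjee et al.~\cite{Chatterjee}. To our knowledge, the result of~\cite{FLST} has remained the most general exact linear kernel for CDS on sparse graphs, and the question raised there of making it explicit has remained open.

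In this work we show that the topological hypothesis can be replaced by sparsity together with one forbidden subgraph. For a tree $T$, the \emph{flower} $F(T,t)$ consists of $t$ disjoint copies of $T$ and, for every $x\in V(T)$, a \emph{hub} adjacent to the $t$ copies of $x$. It is a \emph{path flower} if $T$ is a path and a \emph{star flower} if $T$ is a star. Our main result (Theorem~\ref{thm:main}) is that on a class excluding some path flower as a subgraph, CDS has a kernel with
\begin{itemize}
\item $\cO(k)$ vertices, if the class has bounded expansion;
\item $\cO(k^{1+\varepsilon})$ vertices for every $\varepsilon>0$, if the class is nowhere dense;
\item $k^{\cO(1)}$ vertices, if the class merely excludes a star flower as well.
\end{itemize}
For graphs excluding $K_h$ as a topological minor we obtain an explicit kernel with $2^{h^{\cO(1)}}k$ vertices, which answers the question of~\cite{FLST}. The first item also covers $1$-planar graphs, which contain a subdivision of every graph. The third covers graphs with no cycle of length six.

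We then show in what sense the hypothesis is necessary. The kernel of~\cite{FLST} and ours both shrink a graph to a size linear in a dominating boundary, while preserving its behavior in every context. In a subgraph-closed class of bounded expansion, induced subgraphs can achieve this exactly when a path flower is excluded (Theorem~\ref{thm:boundary}). For arbitrary kernels we obtain a dichotomy once shallow minors and pendant vertices are allowed: the kernels are almost linear if path flowers are excluded, and otherwise they are not even polynomial (Theorem~\ref{thm:dichotomy}).

One might hope that path and star flowers decide the existence of a polynomial kernel on each individual subgraph-closed class. This is false, since the subgraphs of path flowers admit a polynomial kernel. We find the correct criterion for classes defined by finitely many forbidden connected subgraphs of minimum degree at least two (Theorem~\ref{thm:finite}). We do not have such a criterion for all subgraph-closed classes.

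\paragraph{High level overview of the main ideas.}
Eiben et al.~\cite{Eiben} compute a domination core, cut a solution into subtrees of constant size, and keep a cheapest subtree of each type. Every cut may cost extra vertices, which is why their kernel is lossy. We follow this plan, but find cuts that cost nothing.

First we compute a small set $X$ such that, for every optimal solution $S$, the part $S\cap X$ alone dominates all vertices outside $X$. Next we choose a spanning tree of $S$ in which every vertex of $S\setminus X$ is joined directly to a neighbor in $S\cap X$. Consider a component of this tree after $X$ is deleted. Its vertices are joined to \emph{distinct} vertices of $X$, because a tree has no cycle. It therefore looks like one copy of $T$ in a flower. If flowers are excluded, a maximal packing of such trees on $s$ vertices is small. Once we keep this packing, the rest of the solution falls into pieces with fewer than $s$ vertices, which can be exchanged independently.

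\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and the known results that we use. Section~\ref{sec:hubs} constructs the set $X$, and Section~\ref{sec:kernel} gives the kernel. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:finite} treats finitely many forbidden subgraphs. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a vertex set $D$ we write $N[D]$ for its closed neighborhood and $N(D)=N[D]\setminus D$. The set $D$ \emph{dominates} $Z$ if $Z\subseteq N[D]$. We often identify a subtree with its vertex set. The path on $s$ vertices is $P_s$, and $[q]=\{1,\dots,q\}$. As in~\cite{FLST}, a \emph{connected dominating set} is a dominating set that meets every component in a connected set. Its minimum size is $\cds(G)$, and CDS asks whether $\cds(G)\le k$. For connected graphs this is the usual problem. Unless we say otherwise, to \emph{exclude} a graph means to have no subgraph isomorphic to it.

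\paragraph{Shallow minors and orderings.}
A \emph{depth-$r$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. Let $\cC\nab r$ be the class of depth-$r$ minors of graphs in $\cC$. The class $\cC$ has \emph{bounded expansion} if every $\cC\nab r$ has bounded average degree. It is \emph{nowhere dense} if every $\cC\nab r$ omits some graph. Since $(\cC\nab r)\nab r'\subseteq\cC\nab(2rr'+r+r')$, both properties pass from $\cC$ to $\cC\nab r$; see~\cite{Sparsity}.

Given an ordering $\prec$ of $V(G)$, let $\WR_r[v]$ be the set of vertices $w$ that are joined to $v$ by a path of length at most $r$ on which $w$ is the smallest vertex. It contains $v$. Put $\wcol_r(G,\prec)=\max_v|\WR_r[v]|$, and let $\wcol_r(G)$ be the minimum over all orderings.

\paragraph{Flowers.}
Let $\cT$ be a family of trees, whose vertex sets may overlap. The graph $F(\cT,t)$ has an independent set $\bigcup_{T\in\cT}V(T)$ of \emph{hubs}. For each $T\in\cT$ it has $t$ new disjoint copies of $T$, called \emph{petals}, and every copy of a vertex $x$ is adjacent to the hub $x$. Thus $F(T,t)=F(\{T\},t)$. A graph is \emph{$(s,t)$-flower-free} if it excludes $F(T,t)$ for every tree $T$ on $s$ vertices.

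\begin{observation}\label{obs:flowers}
\begin{enumerate}
\item[(a)] For $a\ge2$, a graph excluding $F(P_a,t)$ and $F(K_{1,a},t)$ is $(a^a,t)$-flower-free.
\item[(b)] An $(s,t)$-flower-free graph excludes $K_{d,d}$ for $d=s(t+1)$.
\item[(c)] Every nowhere dense class excludes a star flower.
\end{enumerate}
\end{observation}
\begin{proof}
A tree on $a^a$ vertices contains $P_a$ or $K_{1,a}$, which gives (a). Flowers are bipartite, which gives (b). For (c), the flower $F(K_{1,a},\binom a2)$ contains $K_a$ with every edge subdivided three times.
\end{proof}

In a graph excluding $K_{d,d}$, any $d$ vertices have at most $d-1$ common neighbors. This gives the following standard bounds.

\begin{observation}\label{obs:traces}
Let $G$ exclude $K_{d,d}$ and let $R\subseteq V(G)$. At most $(d-1)|R|^d$ vertices have $d$ or more neighbors in $R$. Hence there are at most $d(|R|+1)^d$ different sets $N(v)\cap R$.
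\end{observation}

\paragraph{Boundaried graphs.}
Let $G$ be a graph with a nonempty dominating set $B$, which we call a \emph{dominating boundary}. A \emph{context} is a graph $J$ with $V(J)\cap V(G)\subseteq B$, and $G\oplus J$ is the union of the two graphs. For $B\subseteq W\subseteq V(G)$, we say that $G[W]$ is \emph{equivalent} to $G$ if
\[
\cds(G[W]\oplus J)=\cds(G\oplus J)\qquad\text{for every context }J.
\]
The empty context gives $\cds(G[W])=\cds(G)$. The equivalence in~\cite{FLST} allows an additive constant. Here that constant would be zero anyway, as one sees by taking for $J$ a clique on $B$ with a leaf attached to each vertex.

\subsection{Known Results}

\begin{proposition}[\cite{DM}]\label{prop:connect}
Let $Q$ be a dominating set of a connected graph $G$ such that $G[Q]$ has $m$ components. In polynomial time one can extend $Q$ to a connected dominating set by adding at most $2(m-1)$ vertices.
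\end{proposition}

\begin{proposition}[\cite{Zhu,Sparsity}]\label{prop:wcol}
Fix $r$ and $\delta>0$, and let $G$ be a subgraph of a graph in $\cC$. If $\cC$ has bounded expansion, then $\wcol_r(G)=\cO(1)$. If $\cC$ is nowhere dense, then $\wcol_r(G)=\cO(|V(G)|^\delta)$.
\end{proposition}

\begin{proposition}[\cite{Dvorak}]\label{prop:approx}
Fix $r\ge2$. In polynomial time one can find an ordering with $c:=\wcol_r(G,\prec)\le(r\cdot\wcol_r(G))^{r^2}$, and a dominating set whose size is at most $c^2$ times the minimum.
\end{proposition}

A \emph{polynomial compression} is defined like a polynomial kernel, except that it may output an instance of another problem. An instance of {\sc Set Cover} consists of a family $\cA$ of subsets of $[u]$ and an integer $q$, and asks whether at most $q$ of the sets cover $[u]$. We may assume that $1\le q\le u$ and $\bigcup\cA=[u]$.

\begin{proposition}[\cite{DLS}]\label{prop:setcover}
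{\sc Set Cover} parameterized by $u$ has no polynomial compression unless \collapse.
\end{proposition}

\section{Hub Sets}\label{sec:hubs}

In this section we find a small set inside which every optimal solution does almost all of its dominating. Flowers play no role yet.

\begin{definition}[Hub set]
Let $G$ have a dominating boundary $B$. A connected dominating set $X\supseteq B$ of $G$ is a \emph{hub set} if it has the following property. Whenever $X\subseteq W\subseteq V(G)$, $J$ is a context, and $S$ is a minimum connected dominating set of $G[W]\oplus J$, the set $S\cap X$ dominates $V(G)\setminus X$ in $G$.
\end{definition}

\begin{lemma}\label{lem:hub}
Fix $d\ge2$. Let $G$ exclude $K_{d,d}$ and have a dominating boundary $B$. Given an ordering with $\wcol_6(G,\prec)\le c$, we can find in polynomial time a hub set of size at most $\mu^{\cO(d^2)}|B|$, where $\mu=2\min\{c,|B|\}$.
\end{lemma}

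The proof needs three lemmas. The first is a local form of an exchange argument used in~\cite{FLST}.

\begin{lemma}\label{lem:exchange}
Let $S$ be a minimum connected dominating set of a graph and let $R$ be any set of vertices. At most $3|R|$ vertices $y\in S$ satisfy $N[y]\subseteq N[R]$.
\end{lemma}
\begin{proof}
We may treat each component separately, so let the graph be connected. Let $Y$ be the set of such vertices, and assume $Y\ne\emptyset$. The set $S'=(S\setminus Y)\cup R$ is dominating. Since $S$ is connected, every component of $S\setminus Y$ contains a neighbor of $Y$, and this neighbor lies in $N[R]$. Hence every component of $S'$ meets $R$. By Proposition~\ref{prop:connect}, $|S|\le|S'|+2|R|\le|S|-|Y|+3|R|$.
\end{proof}

The second lemma strengthens the domination cores of~\cite{DK,PRS,Eiben}. It controls where the useful dominators lie, in addition to which vertices need to be dominated.

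\begin{lemma}\label{lem:core}
Fix $d\ge2$ and let $G$ exclude $K_{d,d}$. Given $K\subseteq V(G)$ and $p\ge1$, we can find in polynomial time a set $C\subseteq V(G)$ of size $(2p)^{\cO(d^2)}$ with the following property. If $P\subseteq V(G)$ has size at most $p$ and dominates $K\cap C$, then $P\cap C$ dominates $K\setminus C$.
\end{lemma}
\begin{proof}
Put $e=pd$ and $m=2(e+1)(2p)^d$. Call $Z\subseteq K$ \emph{robust} if every set of at most $p$ vertices that dominates all but at most $e$ vertices of $Z$ also dominates $K\setminus Z$. The set $K$ is robust. We show how to remove a vertex from a robust set $Z$ with $|Z|\ge m$.

Let $Z_0=Z$. Suppose that $a_1,\dots,a_i$ and $Z_i$ have been defined. If some vertex $a\notin\{a_1,\dots,a_i\}$ satisfies $|N[a]\cap Z_i|\ge|Z_i|/(2p)$, put $a_{i+1}=a$ and $Z_{i+1}=N[a]\cap Z_i$. For $i\le d$ we have $|Z_i|\ge2(e+1)\ge2d$. If the process reached $i=d$, then $a_1,\dots,a_d$ and $d$ other vertices of $Z_d$ would form a $K_{d,d}$. So it stops at some $i<d$. Choose any $z\in Z_i$.

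Let $P$ have size at most $p$ and dominate all but at most $e$ vertices of $Z\setminus\{z\}$. If $P$ contained none of $a_1,\dots,a_i$, it would dominate fewer than half of the vertices of $Z_i$. It would then miss more than $e+1$ of them, which is impossible. Thus $P$ contains some $a_j$ and dominates $z$. As $Z$ is robust, $P$ also dominates $K\setminus Z$. Hence $Z\setminus\{z\}$ is robust.

We end with a robust set $Z$ of size less than $m$. Let $C$ consist of $Z$ and all vertices with at least $d$ neighbors in $Z$. By Observation~\ref{obs:traces}, $|C|\le dm^d$. Suppose that $|P|\le p$ and that $P$ dominates $K\cap C\supseteq Z$. Each vertex of $P\setminus C$ dominates fewer than $d$ vertices of $Z$. Therefore $P\cap C$ dominates all but at most $e$ vertices of $Z$, and so it dominates $K\setminus Z\supseteq K\setminus C$.
\end{proof}

For $v\notin X$, let $\Proj_r(v,X)$ be the set of vertices $x\in X$ joined to $v$ by a path of length at most $r$ that meets $X$ only in $x$. The third lemma is a version of the closure lemma of~\cite{Drange}, combined with the counting by weak reachability from~\cite{RSS,Eickmeyer}. We include a proof because we need bounds that are polynomial in $c$.

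\begin{lemma}\label{lem:cover}
Let an ordering with $\wcol_{2r}(G,\prec)\le c$ and a nonempty set $X\subseteq V(G)$ be given, and put $\lambda=\min\{2c^2,|X|\}$. In polynomial time we can find a set $X'\supseteq X$ with $|X'|\le2|X|$ and a family $\cR$ of at most $\lambda|X|$ subsets of $X'$, each of size at most $\lambda$, such that for every $v\notin X'$ some member of $\cR$ contains $\Proj_r(v,X')$.
\end{lemma}
\begin{proof}
If $\lambda=|X|$, take $X'=X$ and $\cR=\{X\}$. Otherwise start with $X'=X$, and for $w\notin X'$ let
\[
I(w)=\{x\in X' : w\in\WR_r[x]\}.
\]
While some $w\notin X'$ has $|I(w)|\ge2c$, add $w$ to $X'$. At the end there are at most $c|X'|$ pairs $(x,w)$ with $x\in X'$ and $w\in\WR_r[x]$. Every added vertex is the second entry of at least $2c$ of them. So $2c(|X'|-|X|)\le c|X'|$, that is, $|X'|\le2|X|$.

For $w\in X'$ put $I(w)=\{w\}$. Let $Y=\bigcup_{x\in X'}\WR_r[x]$, and let $\cR$ consist of the sets
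\[
R_y=\bigcup_{w\in\WR_{2r}[y]}I(w),\qquad y\in Y.
\]
There are at most $2c|X|$ of them, and each has size at most $2c^2$.

Let $v\notin X'$ have a nonempty projection. For each $x\in\Proj_r(v,X')$ fix a witnessing path, and let $w_x$ be its smallest vertex. Then $w_x\in\WR_r[v]\cap\WR_r[x]$, and $w_x\in X'$ only if $w_x=x$. Hence $w_x\in Y$ and $x\in I(w_x)$. Let $y$ be the largest of the vertices $w_x$. The walk from $y$ through $v$ to $w_x$ along the fixed paths has length at most $2r$ and no vertex smaller than $w_x$. Thus $w_x\in\WR_{2r}[y]$, and $x\in R_y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Using Proposition~\ref{prop:connect} in each component, extend $B$ to a connected dominating set of size at most $3|B|$. Apply Lemma~\ref{lem:cover} to this set with $r=3$, obtaining $X_0$ and $\cR$ with $\lambda\le\mu^2$. For $R\in\cR$ let
\[
K_R=\{v\in V(G)\setminus X_0 : \Proj_3(v,X_0)\subseteq R\}.
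\]
These sets cover $V(G)\setminus X_0$. Let $C_R$ be given by Lemma~\ref{lem:core} for $K_R$ and $p=4\lambda$. The set $X=X_0\cup\bigcup_{R\in\cR}C_R$ is a connected dominating set of the required size.

Let $X\subseteq W\subseteq V(G)$, and let $S$ be a minimum connected dominating set of $G^*=G[W]\oplus J$. Fix $R\in\cR$ and put $P=S\cap N_G[K_R]$. We claim that $|P|\le p$. By the definition of $K_R$ we have $P\cap X_0\subseteq R$. Consider $y\in P\setminus X_0$, say $y\in N_G[v]$ with $v\in K_R$, and let $z\in N_{G^*}[y]$. Since $y\notin B$, we have $z\in N_G[y]\cap W$. If $z\in X_0$, then $z\in\Proj_3(v,X_0)\subseteq R$. Otherwise $z$ has a neighbor $x\in B$ in $G$, and the vertices $v,y,z,x$ show that $x\in R$. In both cases $z\in N_{G^*}[R]$. Lemma~\ref{lem:exchange} now gives $|P\setminus X_0|\le3|R|$, so $|P|\le4|R|\le p$.

The vertices of $K_R\cap C_R$ lie in $W\setminus B$, so $P$ dominates them in $G$. By Lemma~\ref{lem:core}, $P\cap C_R$ dominates $K_R\setminus C_R$. This holds for all $R\in\cR$, and therefore $S\cap X$ dominates $V(G)\setminus X$.
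\end{proof}

\section{Kernelization Algorithm for CDS}\label{sec:kernel}

Our kernels follow from the next lemma, which is proved in Section~\ref{sec:petals}.

\begin{lemma}\label{lem:main}
Fix $s\ge3$ and $t\ge1$. Let $G$ be an $(s,t)$-flower-free graph with a dominating boundary $B$. Given an ordering with $\wcol_{2s}(G,\prec)\le c$, we can find in polynomial time a set $W\supseteq B$ such that $G[W]$ is equivalent to $G$ and
\[
|W|\le\mu^{(st)^{\cO(1)}}|B|,\qquad\text{where }\mu=2\min\{c,|B|\}.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of graphs that excludes some path flower. In each of the cases below there is a polynomial time algorithm that, given $G\in\cC$ and $k$, either correctly concludes that $\cds(G)>k$ or finds $W\subseteq V(G)$ with $\cds(G[W])=\cds(G)$ and of the stated size.
\begin{enumerate}
\item[(i)] If $\cC$ has bounded expansion, then $|W|=\cO(k)$.
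\item[(ii)] If $\cC$ is nowhere dense and $\varepsilon>0$ is fixed, then $|W|=\cO(k^{1+\varepsilon})$.
\item[(iii)] If $\cC$ excludes some star flower, then $|W|=k^{\cO(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Observation~\ref{obs:flowers}, in all three cases there are constants $s\ge3$, $t$ and $d$ such that the graphs of $\cC$ are $(s,t)$-flower-free and exclude $K_{d,d}$.

For (iii), apply Lemma~\ref{lem:core} with $K=V(G)$ and $p=k$. If $\cds(G)\le k$, the resulting set $C$ is dominating, so we reject if it is not. Otherwise we apply Lemma~\ref{lem:main} with $B=C$ and an arbitrary ordering.

For (i), Proposition~\ref{prop:approx} with $r=2s$ gives an ordering and a dominating set $B$. We reject if $|B|>c^2k$. Otherwise Lemma~\ref{lem:main} gives $|W|\le(2c)^{\cO(1)}k$, and $c=\cO(1)$ by Proposition~\ref{prop:wcol}.

For (ii), first use (iii) to pass to an induced subgraph with $n=k^{\cO(1)}$ vertices, and then proceed as in (i). Now $c=\cO(n^\delta)$ for every fixed $\delta>0$, so $(2c)^{\cO(1)}k=\cO(k^{1+\varepsilon})$.
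\end{proof}

If $\cC$ is closed under induced subgraphs, the output belongs to $\cC$, and so we have a kernel in the strict sense.

\begin{corollary}\label{cor:classes}
CDS has a linear kernel on each of the following classes:
\begin{enumerate}
\item[(a)] graphs excluding $K_h$ as a topological minor, where the kernel has $2^{h^{\cO(1)}}k$ vertices;
\item[(b)] graphs that can be drawn in the plane with at most $\ell$ crossings per edge;
\item[(c)] intersection graphs of balls in $\mathbb{R}^m$ such that no point lies in more than $p$ balls.
\end{enumerate}
For every $\ell\ge3$, CDS has a polynomial kernel on graphs with no cycle of length $2\ell$.
\end{corollary}
\begin{proof}
(a) Let $h\ge3$. A flower with $h$ hubs and $\binom h2$ petals contains a subdivision of $K_h$, so these graphs are $(h,\binom h2)$-flower-free. Their topological minors have average degree $\cO(h^2)$~\cite{BT}, which implies $\wcol_r(G)\le(rh)^{\cO(r^2)}$~\cite{GKRSS,Dvorak}. Hence $c\le2^{h^{\cO(1)}}$ in the proof of Theorem~\ref{thm:main}(i), and Lemma~\ref{lem:main} gives the bound.

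(b) The class has bounded expansion~\cite{NOW}. The flower $F(P_3,t)$ has $5t$ edges, so such a drawing of it has at most $5t\ell/2$ crossings. It is a subdivision of $K_{3,t}$, whose crossing number is at least $t(t-2)/4$~\cite{Kleitman}. Thus $F(P_3,10\ell+3)$ is excluded.

(c) The class has bounded expansion by~\cite{MTTV,DN}. Suppose that $F(P_s,t)$ occurs with $s=5^mp+1$ and $t=(5s)^mp+1$. Scale so that the smallest hub is the unit ball, and let $\Omega$ be the concentric ball of radius $3$. For $\rho\le1$, at most $(5/\rho)^mp$ of the balls have radius at least $\rho$ and meet $\Omega$, since each of them contains a ball of radius $\rho$ lying within distance $5$ of the origin.

Every petal has a ball meeting the unit ball. Following the petal from there, we see that if it has a ball of radius at least $1/s$, then it has one that meets $\Omega$. By the choice of $t$, some petal has only smaller balls, and it lies inside $\Omega$. Then all $s$ hubs meet $\Omega$, contrary to the choice of $s$.

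Finally, $F(P_{\ell-1},2)$ contains a cycle of length $2\ell$. In a star flower, each petal joins the hub of the center to any other hub by a path of length $3$, and any two other hubs by a path of length $4$. So a large star flower has cycles of lengths $6+4j$ and $8+4j$ for any given $j\ge0$. Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\subsection{Petal Replacement and proof of Lemma~\ref{lem:main}}\label{sec:petals}

\begin{definition}[Petal]
Let $X\subseteq V(G)$. A \emph{petal over $X$} is a subtree $\sigma$ of $G-X$, not necessarily induced, together with an injective map $\varphi\colon V(\sigma)\to X$ such that every $v$ is adjacent to $\varphi(v)$. Its \emph{shape} $\varphi(\sigma)$ is the tree obtained by renaming each $v$ to $\varphi(v)$.
\end{definition}

A subtree of a petal is a petal. Moreover, $t$ vertex-disjoint petals with the same shape $T$ give a copy of $F(T,t)$. The next lemma shows that only pieces of petals have to be represented in a kernel.

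\begin{lemma}\label{lem:replace}
Let $X$ be a hub set and let $X\subseteq Y\subseteq W\subseteq V(G)$. Suppose that for every petal $\sigma$ over $X$ and every component $\tau$ of $\sigma-Y$ there is a connected set $\tau'\subseteq W\setminus Y$ with
\[
|\tau'|\le|\tau|\qquad\text{and}\qquad N_G(\tau')\supseteq(N_G(\tau)\cap X)\cup N_\sigma(\tau).
\]
Then $G[W]$ is equivalent to $G$.
\end{lemma}
\begin{proof}
Fix a context $J$. Since $W$ contains $B$ and is a connected dominating set of $G$, the components of $G[W]\oplus J$ are those of $G\oplus J$ with $V(G)\setminus W$ deleted. As $X$ is a hub set, a minimum connected dominating set of $G[W]\oplus J$ also dominates the deleted vertices. Hence $\cds(G\oplus J)\le\cds(G[W]\oplus J)$.

Conversely, let $S$ be a minimum connected dominating set of $G\oplus J$, and let $I=S\cap(V(G)\setminus X)$. As $X$ is a hub set, every $v\in I$ has a neighbor $\varphi(v)\in S\cap X$. The edges $v\varphi(v)$ form a forest of stars. Extend it to a forest $\Phi$ that consists of a spanning tree of each component of $(G\oplus J)[S]$.

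Let $\sigma$ be a component of $\Phi[I]$. It is a subtree of $G$, because $I\cap B=\emptyset$. Two vertices of $\sigma$ with the same image under $\varphi$ would close a cycle in $\Phi$. So $\sigma$ is a petal over $X$.

Let $\tau_1,\dots,\tau_m$ be the components of the forests $\sigma-Y$, taken over all such $\sigma$. Put
\[
S_0=S\setminus(\tau_1\cup\dots\cup\tau_m)\qquad\text{and}\qquad S'=S_0\cup\tau_1'\cup\dots\cup\tau_m'.
\]
Then $|S'|\le|S|$ and $S'\subseteq W\cup V(J)$. The set $S\cap X\subseteq S_0$ dominates $V(G)\setminus X$. Any other vertex that is not dominated by $S_0$ lies in $N_G(\tau_i)\cap X$ for some $i$, and is dominated by $\tau_i'$. Thus $S'$ is dominating.

Every edge of $\Phi$ that leaves $\tau_i$ ends in $(N_G(\tau_i)\cap X)\cup N_\sigma(\tau_i)$, where $\sigma$ is the petal containing $\tau_i$. This endpoint belongs to $S_0$ and has a neighbor in $\tau_i'$. Hence every path of $\Phi$ between two vertices of $S_0$ can be rerouted inside $S'$. Also, $\tau_i'$ has a neighbor in $S_0$, namely $\varphi(v)$ for any $v\in\tau_i$. So $S'$ is a connected dominating set of $G[W]\oplus J$.
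\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $d=s(t+1)$, so that $G$ excludes $K_{d,d}$. Call a number \emph{small} if it is at most $\mu^{(st)^{\cO(1)}}$, and call a set \emph{light} if its size is at most a small multiple of $|B|$. When Lemma~\ref{lem:cover} is applied with $r=s$ to a light set, the number $\lambda$ is small: it is at most $2c^2$, and also at most a small multiple of $|B|$. So the resulting set and family are light.

\medskip\noindent\emph{Step 1: hubs.}
Compute a light hub set $X$ by Lemma~\ref{lem:hub}.

\medskip\noindent\emph{Step 2: packing.}
Greedily compute a maximal family $\cP$ of vertex-disjoint petals over $X$ with exactly $s$ vertices each. To bound its size, apply Lemma~\ref{lem:cover} to $X$, obtaining $X'$, $\cR$ and $\lambda$. At most $2|X|$ members of $\cP$ meet $X'$. For any other member and any vertex $v$ of it, the vertices of its shape lie in $\Proj_s(v,X')$, and thus in one set of $\cR$. This leaves at most $|\cR|(\lambda s)^s$ shapes. Each occurs fewer than $t$ times, because $G$ is $(s,t)$-flower-free. Hence
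\[
|\cP|\le2|X|+t|\cR|(\lambda s)^s,
\]
and the set $X_1$ consisting of $X$ and all vertices of the members of $\cP$ is light.

\medskip\noindent\emph{Step 3: representatives.}
Apply Lemma~\ref{lem:cover} to $X_1$, obtaining $Y\supseteq X_1$, $\cR_1$ and $\lambda_1$. The \emph{type} of a connected set $\tau\subseteq V(G)\setminus Y$ with fewer than $s$ vertices is $N(\tau)\cap Y$. For each type that occurs, choose a smallest set of this type. Let $W$ be the union of $Y$ and the chosen sets.

The type of $\tau$ is contained in $\Proj_s(v,Y)$ for any $v\in\tau$, and thus in some $R\in\cR_1$. It is then a union of fewer than $s$ sets of the form $N(w)\cap R$. By Observation~\ref{obs:traces} there are at most $|\cR_1|\,(d(\lambda_1+1)^d)^s$ types, so $W$ is light. All steps take polynomial time, since $s$ is fixed.

\medskip
Finally, let $\sigma$ be a petal over $X$ and let $\tau$ be a component of $\sigma-Y$. Then $\tau$ is a petal disjoint from all members of $\cP$. It has fewer than $s$ vertices, since otherwise one of its subtrees could be added to $\cP$. The chosen set of the same type satisfies the hypothesis of Lemma~\ref{lem:replace}. Therefore $G[W]$ is equivalent to $G$.
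\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use two simple facts. First, in a connected graph with at least three vertices, the neighbor of a leaf belongs to every connected dominating set. Second, let $Q\subseteq S$, where $G[S]$ is connected and $G[Q]$ has $\nu\ge1$ components. If the $j$-th component of $G[S\setminus Q]$ is adjacent to $\nu_j$ components of $G[Q]$, then
\begin{equation}\label{eq:count}
\sum_j(\nu_j-1)\ge\nu-1.
\end{equation}

\subsection{Equivalent Subgraphs}

\begin{theorem}\label{thm:boundary}
Let $\cC$ be a nowhere dense class that is closed under subgraphs.
\begin{enumerate}
\item[(i)] If $\cC$ excludes a path flower, then every $G\in\cC$ with a dominating boundary $B$ has an equivalent induced subgraph with $\cO(|B|^{1+\varepsilon})$ vertices, for any fixed $\varepsilon>0$. The bound is $\cO(|B|)$ if $\cC$ has bounded expansion.
\item[(ii)] Otherwise, for every $m\ge3$, some $G\in\cC$ with more than $m^2$ vertices and a dominating boundary of size $2m-1$ has no equivalent proper induced subgraph.
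\end{enumerate}
\end{theorem}
\begin{proof}
For (i), apply Lemma~\ref{lem:main} once to get down to $|B|^{\cO(1)}$ vertices. Then apply it again with an ordering as in Proposition~\ref{prop:wcol}.

For (ii), let $B=\{g_1,\dots,g_{2m-1}\}$. For each $i\in[m]$ add a path $\pi_i$ on $m$ new vertices, adjacent in order to $g_i,\dots,g_{i+m-1}$. The resulting graph $G$ is a subgraph of a path flower, so $G\in\cC$. The context $J_i$ has a leaf at every vertex of $B$, a path of length three between $g_j$ and $g_{j+1}$ for every $j$, and an edge from $g_{i+1}$ to every vertex of $B\setminus\{g_i,\dots,g_{i+m-1}\}$.

Let $B\subseteq W\subseteq V(G)$. The graph $G[W]\oplus J_i$ is connected, and each connected dominating set $S$ of it contains $B$. The set $B$ induces $m$ components, two of which are $\{g_i\}$ and $\{g_{i+m-1}\}$. Every other vertex has exactly one neighbor in $B$. By~\eqref{eq:count}, $|S\setminus B|\ge m$, with equality only if $S\setminus B$ is connected. In that case $S\setminus B$ is adjacent to all $m\ge3$ components, which forces $S\setminus B=\pi_i$. Conversely, if $\pi_i\subseteq W$, then $B\cup\pi_i$ is a connected dominating set. So $\cds(G[W]\oplus J_i)=3m-1$ if and only if $\pi_i\subseteq W$. An equivalent induced subgraph must therefore contain every $\pi_i$.
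\end{proof}

\subsection{Two Reductions from Set Cover}

The first reduction is essentially the one behind the lower bounds in~\cite{CPPW,MPRS}.

\begin{lemma}\label{lem:star}
CDS has no polynomial compression on the subgraphs of star flowers unless \collapse.
\end{lemma}
\begin{proof}
Take hubs $g_0,\dots,g_u$. For $A\in\cA$ take a vertex $c_A$ adjacent to $g_0$, and join it to $g_i$ by a path of length two for every $i\in A$. Attach a leaf to every hub. This graph is a subgraph of $F(K_{1,u},|\cA|+1)$, with the leaves taken from the last petal.

A connected dominating set contains all hubs. For each $i\in[u]$ it also contains one of the paths from $g_i$ to a vertex $c_A$ with $i\in A$. Conversely, the hubs and any such choice of paths form a connected dominating set. Hence there is one of size at most $2u+1+q$ if and only if at most $q$ sets cover $[u]$. Apply Proposition~\ref{prop:setcover}.
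\end{proof}

The second reduction allows petals of other forms. An \emph{encoding} of a {\sc Set Cover} instance is a family $\cT$ of trees $T_{j,A}$, for $j\in[q]$ and $A\in\cA$, with distinct \emph{special} vertices $a_{j,i}$, for $j\in[q]$ and $i\in[u]$, such that
\begin{itemize}
\item trees with different first indices are vertex-disjoint;
\item the special vertices of $T_{j,A}$ are exactly the $a_{j,i}$ with $i\in A$;
\item every tree has a vertex that is not special.
\end{itemize}
We build a graph $G$ from $F(\cT,1)$. Divide its $\nu$ hubs into groups: $\Gamma_i=\{a_{j,i}:j\in[q]\}$ for $i\in[u]$, and $\Gamma_0$ for all the rest. Order each group in any way. Join every two consecutive hubs $x,y$ of a group by a \emph{wire}, that is, a new path with at least one internal vertex. The internal vertex next to $x$ is the \emph{switch} of the wire. Let $Q$ consist of the hubs and all internal vertices of wires except the switches. Finally, attach a leaf to every vertex of $Q$.

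\begin{lemma}\label{lem:encoding}
We have $\cds(G)\le k:=|Q|+\nu-1+q$ if and only if at most $q$ sets of $\cA$ cover $[u]$.
\end{lemma}
\begin{proof}
The graph $G$ is connected, $Q$ is dominating, and $G[Q]$ has $\nu$ components, one for each hub.

Let $A_1,\dots,A_q$ cover $[u]$, with repetitions allowed. Add to $Q$ the petals of the trees $T_{j,A_j}$, and let $M$ be their total size. They are adjacent to disjoint sets of hubs, so $\nu-(M-q)$ components remain. Adding all switches would make the set connected, because each group becomes connected and each $\Gamma_i$ is linked to $\Gamma_0$ by a chosen petal. A switch is adjacent to at most two components, so $\nu-(M-q)-1$ switches suffice. The total size is $k$.

Conversely, let $S$ be a connected dominating set with $|S|\le k$. It contains $Q$. A component of $G[S\setminus Q]$ is a leaf, a switch, or a piece of a petal. A piece with $z$ vertices is adjacent to $z$ components of $G[Q]$. If there are $q'$ pieces, then~\eqref{eq:count} gives $|S\setminus Q|\ge\nu-1+q'$, and so $q'\le q$. The group $\Gamma_i$, with its wires and leaves, is joined to the rest of $G$ only through petals of trees $T_{j,A}$ with $i\in A$. So $S$ meets such a petal for every $i\in[u]$, and the sets belonging to the $q'$ pieces cover $[u]$.
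\end{proof}

\subsection{A Dichotomy for Shallow Minors}

\begin{theorem}\label{thm:dichotomy}
Let $\cC$ be a class of graphs that is closed under attaching pendant vertices.
\begin{enumerate}
\item[(i)] Suppose that $\cC\nab r$ excludes some path flower for every $r$. Then for all $r$ and $\varepsilon>0$, CDS has a kernel with $\cO(k^{1+\varepsilon})$ vertices on $\cC\nab r$. The kernel is linear if $\cC$ has bounded expansion.
\item[(ii)] Otherwise there is an $r$ such that CDS has no polynomial compression on $\cC\nab r$, unless \collapse.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (i) the class $\cC$ is nowhere dense by definition, and Theorem~\ref{thm:main} applies to every $\cC\nab r$.

In case (ii) some $\cC\nab r_0$ contains all path flowers. Contracting a perfect matching in each petal of $F(P_{2s},t)$ gives a \emph{double flower}. It has $t$ paths running through $s$ levels, and at each level two hubs adjacent to all path vertices of that level. For $r=3r_0+1$, the class $\cC\nab r$ contains all double flowers. It is also closed under subgraphs and under attaching pendant vertices.

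Given a {\sc Set Cover} instance, use the levels $(j,i)$ with $j\in[q]$ and $0\le i\le u$, in lexicographic order. Call the hubs of level $(j,i)$ $a_{j,i}$ and $b_{j,i}$. Let $T_{j,A}$ be the path $x_0\dots x_u$, where $x_i=a_{j,i}$ if $i\in A$ and $x_i=b_{j,i}$ otherwise. This is an encoding, and the hubs of any one group lie on distinct levels. Order each group by level.

Place every petal of $F(\cT,1)$ on its own path of the double flower. Let the wire from $x$ to $y$ also follow a path of its own, from the level of $x$ to the level of $y$. Then the graph $G$ of Lemma~\ref{lem:encoding} is a subgraph of a double flower with leaves attached, so $G\in\cC\nab r$. There are $\cO(u^2)$ hubs and wires, and each wire has length $\cO(u^2)$. Thus $k=u^{\cO(1)}$, and Proposition~\ref{prop:setcover} applies.
\end{proof}

\section{Finitely Many Forbidden Subgraphs}\label{sec:finite}

Throughout this section, $\cH$ is a finite family of connected graphs of minimum degree at least two, each with at most $L\ge3$ vertices. Let $\cC$ be the class of graphs that exclude all members of $\cH$. For such classes, what matters is whether a long petal can choose between two different sets of hubs.

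\begin{definition}[Fork]
A \emph{tail} of a tree is a path $x_1\dots x_L$ in which $x_1$ is a leaf of the tree and all other vertices have degree two in the tree. A \emph{fork} is a pair of trees $\{T,T'\}$ with $V(T)\ne V(T')$ that have two vertex-disjoint tails in common, with the same leaves.
\end{definition}

\begin{theorem}\label{thm:finite}
If $\cC$ contains all star flowers, or contains $F(\{T,T'\},L)$ for some fork $\{T,T'\}$, then CDS has no polynomial compression on $\cC$ unless \collapse. Otherwise CDS has a polynomial kernel on $\cC$, which is an induced subgraph of the input.
\end{theorem}

\begin{corollary}\label{cor:hexagons}
CDS has a polynomial kernel on the subgraphs of path flowers.
\end{corollary}
\begin{proof}
Let $H$ consist of three $6$-cycles that share one vertex and are otherwise disjoint. Take $\cH=\{H\}$ and $L=16$. In a path flower, every $6$-cycle contains exactly two hubs, and they are consecutive. The common vertex of a copy of $H$ has degree six and so is a hub. It would need three hubs next to it in the order. Hence $\cC$ contains all path flowers.

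The graph $H$ is a subgraph of $F(K_{1,3},6)$. If $\{T,T'\}$ is a fork, then $T\cup T'$ has a vertex of degree at least three. Otherwise it would be a path between the two common leaves, and $T=T'$. Each of three edges at this vertex gives a $6$-cycle through two petals of its own, so $H\subseteq F(\{T,T'\},L)$. Now Theorem~\ref{thm:finite} applies.
\end{proof}

\subsection{Proof of the Lower Bound}

The case of star flowers is Lemma~\ref{lem:star}. Suppose that $F(\{T,T'\},L)\in\cC$ for a fork, and without loss of generality let $a\in V(T)\setminus V(T')$. For each $j\in[q]$ take $u$ new copies of the fork. Identify the second tail of the $i$-th copy with the first tail of the $(i+1)$-st, in opposite directions. Let $T_{j,A}$ be the tree that uses $T$ in the $i$-th copy if $i\in A$, and $T'$ otherwise. With the copies of $a$ as special vertices, this is an encoding. Apply Lemma~\ref{lem:encoding} with $L$ internal vertices on each wire. Then $k=\cO(u^2)$, and it remains to show that $G\in\cC$.

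Suppose that $G$ contains some $H\in\cH$. As $H$ has minimum degree at least two, it uses no leaf. It uses no internal vertex of a wire, since it would then contain all $L+2$ vertices of that wire. So $H\subseteq F(\cT,1)$. Send every petal vertex of $H$ to its hub, and every hub to itself. The image is a connected set of at most $L$ vertices in the union of the trees. It cannot pass from one side of an identified tail to the other, so it lies within one copy of the fork. As $H$ meets at most $L$ petals, we get $H\subseteq F(\{T,T'\},L)$, a contradiction.\qed

\subsection{Proof of the Upper Bound}

Assume that neither condition of Theorem~\ref{thm:finite} holds. A member of $\cH$ meets at most $L$ petals, so $F(K_{1,\Delta},L)\notin\cC$ for some $\Delta\ge2$. In particular, $\cC$ excludes some $K_{d,d}$. Let $(G,k)$ be an instance with $G\in\cC$. As in Theorem~\ref{thm:main}(iii), we either reject or find a dominating boundary of size $k^{\cO(1)}$. Lemma~\ref{lem:hub} then gives a hub set $X$ of size $k^{\cO(1)}$.

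Let $Z\subseteq V(G)$. A tree on a subset of $Z$ is \emph{$Z$-abundant} if each of its subtrees with at most $L$ vertices is the shape of $L$ disjoint petals over $Z$.

\begin{lemma}\label{lem:abundant}
A $Z$-abundant tree has maximum degree less than $\Delta$, and no two $Z$-abundant trees form a fork.
\end{lemma}
\begin{proof}
It suffices to show that $F(\cT,L)\in\cC$ for every family $\cT$ of $Z$-abundant trees. Suppose that it contains $H\in\cH$. Deleting the hubs from $H$ leaves copies of subtrees of members of $\cT$, with at most $L$ vertices in total. Embed them in $G$ one after another, as disjoint petals over $Z$ with the right shapes. This is possible because fewer than $L$ vertices have been used before each step, and there are $L$ disjoint petals to choose from. Mapping the hubs to themselves gives $H\subseteq G$, a contradiction.
\end{proof}

We define a set $Z^+\supseteq Z$ of size polynomial in $|Z|$. For each tree on at most $L$ vertices of $Z$, compute a maximal family of disjoint petals over $Z$ with that shape. If it has fewer than $L$ members, put their vertices into $Z^+$. By maximality, every petal over $Z$ that avoids $Z^+$ has a $Z$-abundant shape.

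\begin{lemma}\label{lem:middle}
Let $(\tau,\varphi)$ be a petal over $Z$ that avoids $Z^+$. Let $v$ be the middle vertex of a path $\pi\subseteq\tau$ on $2L+1$ vertices. Then $v$ has degree two in $\tau$, and $N_G(v)\cap Z\subseteq\varphi(\pi)$.
\end{lemma}
\begin{proof}
If $v$ has a third neighbor $w$ in $\tau$, then the shapes of $\pi$ and of $\pi$ extended by the edge $vw$ form a fork. If $v$ has a neighbor $x\in Z\setminus\varphi(\pi)$, then changing $\varphi(v)$ to $x$ makes $\pi$ a petal in a second way, and the two shapes form a fork. All these shapes are $Z$-abundant, contrary to Lemma~\ref{lem:abundant}.
\end{proof}

Put $X'=X^+$ and $Y=(X')^+$. Then $|Y|=k^{\cO(1)}$.

\paragraph{The pieces to be represented.}
Let $(\sigma,\varphi)$ be a petal over $X$ and let $\tau$ be a component of $\sigma-Y$. Its maximum degree is less than $\Delta$. Let $\pi$ be a longest path of $\tau$, and put $\kappa=\Delta^{2L}$. If $|\pi|\le2L$, then $|\tau|\le\kappa$, and we call $\tau$ \emph{short}.

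Otherwise, let $v$ be a vertex of $\pi$ other than the first $L$ and the last $L$. We apply Lemma~\ref{lem:middle} twice. With $Z=X$, it shows that $v$ has degree two in $\sigma-X'$. So $v$ has degree two in $\tau$, and any further neighbor of $v$ in $\sigma$ lies in $X'$. With $Z=X'$ and the petal $\tau$, it shows that $N_G(v)\cap X'\subseteq\varphi(\pi)$.

Deleting all these vertices $v$ from $\tau$ leaves a set $D$ made of two subtrees. One contains the first $L$ vertices of $\pi$ and the other the last $L$. Since $\pi$ is longest, each subtree has radius less than $L$. Therefore
\begin{equation}\label{eq:piece}
|D|\le\kappa,\qquad|\tau|=|D|+|\pi|-2L,\qquad(N_G(\tau)\cap X)\cup N_\sigma(\tau)\subseteq(N_G(D)\cap Y)\cup\varphi(\pi).
\end{equation}

\paragraph{Threads.}
A \emph{thread} is a sequence $(v_1,x_1),\dots,(v_m,x_m)$ with $m\ge2L$, vertices $v_i\notin Y$ and distinct \emph{labels} $x_i\in X$, such that each $v_i$ is adjacent to $x_i$ and any $L$ consecutive $v_i$ form a path in $G$. Its \emph{ends} are its first $L$ and last $L$ pairs. Any $L$ consecutive pairs form a petal over $X$ that avoids $X^+$, so the path $x_1\dots x_m$ is $X$-abundant. By Lemma~\ref{lem:abundant}, the $2L$ labels in the ends determine the set of all labels, and hence also $m$.

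Consequently, whether a pair can be appended to a thread depends only on the ends of the thread. Start with all threads of length $2L$ and repeatedly append pairs, storing only one thread for each choice of ends. There are polynomially many choices. By induction on the length, this takes polynomial time and stores a thread for every choice of ends that occurs.

\paragraph{The kernel.}
A \emph{candidate} is a pair $(D,\theta)$, where $D\subseteq V(G)\setminus Y$ has at most $\kappa$ vertices and $\theta$ is a stored thread or is empty. We require its \emph{vertex set}, which consists of $D$ and the vertices $v_i$ of $\theta$, to be nonempty and connected. Its \emph{type} is the union of $N_G(D)\cap Y$ and the labels of $\theta$. Every vertex of the type has a neighbor in the vertex set.

For each type, choose a candidate with the fewest vertices. Let $W$ be the union of $Y$ and their vertex sets. By Observation~\ref{obs:traces} there are $|Y|^{\cO(1)}$ sets $N_G(D)\cap Y$, and threads have at most $|X|^{2L}$ different sets of labels. A candidate has at most $\kappa+|X|$ vertices. Thus $|W|=k^{\cO(1)}$.

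We check the hypothesis of Lemma~\ref{lem:replace}. If $\tau$ is short, consider the candidate $(\tau,\emptyset)$. Otherwise $\pi$ with the labels $\varphi$ is a thread. Let $\theta$ be the stored thread with the same ends, and consider $(D,\theta)$ with $D$ as in~\eqref{eq:piece}. The thread $\theta$ joins the two parts of $D$ and has label set $\varphi(\pi)$. The vertices in its ends belong to $D$, so this candidate has at most $|D|+|\pi|-2L=|\tau|$ vertices. In both cases the chosen candidate of the same type serves as $\tau'$. By Lemma~\ref{lem:replace}, $\cds(G[W])=\cds(G)$. This completes the proof of Theorem~\ref{thm:finite}.\qed

\section{Conclusions}\label{sec:concl}

Once a path flower is excluded, CDS has the same kernel bounds as those known for DS on classes of bounded expansion and on nowhere dense classes. Theorems~\ref{thm:boundary} and~\ref{thm:dichotomy} show in two ways that this exclusion is the right condition. Two questions remain.
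\begin{enumerate}
\item Which subgraph-closed classes admit a polynomial kernel for CDS? By Corollary~\ref{cor:hexagons}, path and star flowers alone do not decide this. A first step would be to extend Theorem~\ref{thm:finite} to all finite families $\cH$.
\item What is the best dependence on $h$ for graphs excluding $K_h$ as a topological minor? In particular, is there a kernel with $2^{\cO(h)}k$ vertices?
\end{enumerate}

\end{document}
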